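# Exponential convergence to self-similarity for the two-phase porous medium equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ait Hammou Oulhaj, Cancès, Chainais-Hillairet and Laurençot proved that solutions of the seawater intrusion (thin film Muskat) system in $\mathbb R^2$ converge to a self-similar profile. They left open whether the convergence is exponential in self-similar variables, and whether the rate has a positive lower bound as the viscosity ratio varies. We answer both questions affirmatively, for all finite-energy weak solutions in every dimension $d\ge2$. We also determine exactly when a linear energy–dissipation inequality holds, and give an explicit constant in the range where the slowest decay was observed numerically.

## 1. Introduction

### 1.1 Setting

Let $0<\rho<1$ and $\nu>0$. Consider nonnegative solutions, with masses $M_f,M_g>0$, of
$$
\partial_s f=\operatorname{div}\big(\nu f\nabla(f+g)\big),\qquad 
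\partial_s g=\operatorname{div}\big(g\nabla(\rho f+g)\big)\quad\text{in }\mathbb R^d .
$$
Put $R=(1+s)^{1/(d+2)}$ and define $u=(u_1,u_2)$ by
$$(\nu f,g)(s,y)=(d+2)^{-1}R^{-d}\,u(\log R,y/R).$$
Set
$$
\alpha=\nu,\quad \beta=\rho/\nu,\quad p_1(u)=u_1+\alpha u_2,\quad p_2(u)=\beta u_1+u_2,\quad b=|x|^2/2 .
$$
Then $\alpha\beta=\rho$, and the system becomes
$$
\partial_tu_i=\operatorname{div}(u_iV_i),\qquad V_i=\nabla(p_i(u)+b),\qquad i=1,2. \tag{1}
$$
For $d=2$ this is the rescaled system of [1], up to constant factors in the unknowns and in time.

Let $\mathcal K$ be the set of nonnegative pairs in $L^2\cap L^1((1+|x|^2)dx)$ with masses $M_1=(d+2)\nu M_f$ and $M_2=(d+2)M_g$. With $\omega=(\beta,\alpha)$, define
$$
\Pi(u)=\tfrac12(\beta u_1^2+2\rho u_1u_2+\alpha u_2^2),\qquad \mathfrak d=\sum_i\omega_iu_i|V_i|^2,
$$
$$
E(u)=\int\big(\Pi(u)+b\,\omega\cdot u\big),\qquad D(u)=\int\mathfrak d ,
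$$
with $D=\infty$ if $u\notin H^1$. The energy $E$ has a unique minimizer $U$ in $\mathcal K$, the self-similar profile. We write $H(u)=E(u)-E(U)$.

A *weak solution* is a map $u:[0,\infty)\to\mathcal K$ in $L^2_{\rm loc}((0,\infty);H^1)$ that solves (1) in distributions and satisfies
$$
H(u(t))+\int_{t_0}^tD(u)\le H(u(t_0)),\qquad 0\le t_0\le t. \tag{2}
$$
For $d=2$, such a solution exists for every initial datum in $\mathcal K$ [1, Theorem 3.2]. Our results apply to every weak solution. We do not discuss existence in other dimensions.

### 1.2 Previous results

For $d=2$, it is proved in [1] that $U$ is the only stationary state and that $u(t)\to U$ in $L^2$, without a rate. The simulations in [1] show exponential decay, but the rate comes close to zero for some $\nu$. The authors leave open both exponential convergence and the existence of a uniform positive rate.

For $d=1$, Laurençot and Matioc [8] classified the stationary states, which need not be unique, and proved convergence without a rate. They later found an infinite family of Lyapunov functionals, which yields bounded solutions [9].

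Exponential convergence is known in other settings:

- on bounded domains, towards constant states [6, 7] or for small cross-diffusion [2];
- on $\mathbb R^d$ with compactly supported equilibria, for sufficiently small couplings, by Beck, Matthes and Zizza [3] and Matthes and Parsch [10].

The coupling in [3] must also vanish to first order on the boundary of the quadrant, which excludes $u_1u_2$. To my knowledge, no convergence rate was known for (1).

### 1.3 New results

**Theorem A.** *Let $d\ge2$. There is $\gamma=\gamma(d,\rho,M_f/M_g)>0$ such that, for every $\nu>0$, every weak solution satisfies*
$$
H(u(t))+\|u(t)-U\|_{L^1}^2+\|u(t)-U\|_{L^2}^2\le Ce^{-\gamma t},\qquad t\ge0 .
$$
*The constant $C$ depends only on $d,\rho,\nu,M_f,M_g$ and an upper bound for $H(u(0))$.*

In the original variables, the $L^1$ distance to the self-similar solution is therefore $O(s^{-\gamma/(2d+4)})$.

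The usual entropy method would deduce Theorem A from an inequality $D\ge cH$. That inequality is not always true. Define
$$
\nu_-=\frac{\rho}{\rho+(1-\rho)\big(1+\frac{M_g}{\rho M_f}\big)^{2/d}},\qquad 
\nu_+=\rho+(1-\rho)\Big(1+\frac{M_f}{M_g}\Big)^{2/d}.
$$
For $d=2$ these are the values $\nu_1^\star,\nu_3^\star$ of [1].

**Theorem B.** *Let $d\ge2$. There is $c>0$ with $D\ge cH$ on $\mathcal K$ if and only if $\nu_-\le\nu\le\nu_+$.*

**Theorem C.** *Let $d\ge1$ and $\rho<\nu<1$. For all masses,*
$$
D\ge\gamma_0H\ \text{ on }\mathcal K,\qquad \gamma_0=\frac{\min\{1-\alpha,1-\beta\}^2}{1-\rho}.
$$
*Hence $H(u(t))\le e^{-\gamma_0t}H(u(0))$. In the inequality $D\ge\gamma_0H$, no constant larger than $2\mu$ works for all masses, where $\mu=\frac{(1-\alpha)(1-\beta)}{1-\rho}$.*

For the values $\rho=0.9$, $\nu=0.95$ simulated in [1], $\gamma_0=1/40$ and $2\mu=1/19$. The rate in Theorem A is not claimed to be optimal.

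The proofs start from the observation that the truncated pressures $\min\{p_i(u),\Lambda u_i\}$ satisfy scalar dissipation estimates. For $\rho<\nu<1$ they decouple the problem completely. In general they control all of $H$, except for mass near the centre of a hole in one component of $U$. A second, local Lyapunov functional shows that this mass is expelled exponentially fast.

## 2. The stationary state

Note that $\partial_i\Pi=\omega_ip_i$ and $2\Pi(z)\ge(1-\sqrt\rho)\sum\omega_iz_i^2$.

For $\mathbf c\in\mathbb R^2$, let $U^{\mathbf c}(x)$ be the unique minimizer over $z\in[0,\infty)^2$ of $\Pi(z)+\sum\omega_i(b-c_i)z_i$, and let $m(x,\mathbf c)$ be the minimum. The function
$$\mathbf c\mapsto\int m(x,\mathbf c)\,dx+\sum\omega_ic_iM_i$$
is $C^1$, with partial derivatives $\omega_i(M_i-\int U_i^{\mathbf c})$. It tends to $-\infty$ at infinity, because $m\le-\frac{\omega_i}2(c_i-b)_+^2$. At a maximum point we obtain $U=U^{\mathbf c}\in\mathcal K$ with
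$$
\xi_i:=p_i(U)+b-c_i\ge0,\qquad \xi_iU_i=0. \tag{3}
$$
Given $\mathbf c$, these conditions determine $U(x)$. For any $U\in\mathcal K$ satisfying (3), and any $u\in\mathcal K$,
$$
E(u)-E(U)=\int h,\qquad h=\Pi(w)+\sum_i\omega_i\xi_iu_i,\qquad w:=u-U. \tag{4}
$$
Thus (3) characterizes the unique minimizer. Also, $\|w\|_2^2\le CH$ and $\|w\|_1\le C(H^{1/2}+H)$.

The problem is invariant under exchanging the two species together with $\alpha$ and $\beta$. **From now on we label the species so that $c_2\ge c_1$.** Then $q:=\beta M_1/M_2$ equals $\rho M_f/M_g$ or $M_g/M_f$.

The letter $K$ denotes positive constants depending only on $(d,\rho,q)$, which we call *structural*. The constants $C,c>0$ may depend on all the parameters.

We have $\alpha<1$, since otherwise $(0,(c_2-b)_+)$ would satisfy (3), contradicting $M_1>0$. Put
$$
\kappa=\beta-1,\qquad b_1=\frac{c_1-\alpha c_2}{1-\alpha}\le c_1,
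$$
$$
\ell_1=\frac{1-\alpha}{1-\rho}(b_1-b),\qquad 
\ell_2=c_2-b-\beta\ell_1=\frac{c_2-\beta c_1+\kappa b}{1-\rho}.
$$
Checking (3) gives $U=(0,(c_2-b)_+)$ for $b\ge b_1$, so $b_1>0$.

If $c_1=c_2$, then also $\beta<1$ by symmetry. Consequently $\ell_2(0)\le0$ forces $c_2>c_1$ and $\kappa>0$. In that case let $b_0\in[0,b_1)$ be the value of $b$ at which $\ell_2$ vanishes. If $\ell_2(0)>0$, set $b_0=0$. Checking (3) again, we find
$$
U=\begin{cases}(c_1-b,\,0),&b<b_0,\\ (\ell_1,\,\ell_2),&b_0\le b\le b_1,\\ (0,\,(c_2-b)_+),&b\ge b_1,\end{cases}
$$
$$
\xi_1=(1-\alpha)(b-b_1)_++\alpha(b-c_2)_+,\qquad \xi_2=\kappa(b_0-b)_++(b-c_2)_+ . \tag{5}
$$
For $d=2$ these are the profiles of [1]. We say that $U$ has a *hole* if $b_0>0$, and is *critical* if $\ell_2(0)=0$. Write $\Omega_i=\{U_i>0\}$.

**Lemma 1.**

(a) *We have $\alpha\le\rho(1+q)/(\rho+q)$, with equality if $c_1=c_2$. In particular $1-\alpha\ge1/K$.*

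(b) *We have $\max U_2\ge c_2/K$ and $b_0\le(1-1/K)c_2$. If $\ell_2(0)\le0$, then $\kappa\ge1/K$.*

(c) *There is a hole if and only if $\nu\notin[\nu_-,\nu_+]$.*

*Proof.* (a) The function $p_2(U)-p_1(U)=(1-\alpha)U_2-(1-\beta)U_1$ is nonnegative. This follows from (3) on $\Omega_1$ and is clear elsewhere. Integrating gives the inequality. If $c_1=c_2$, the reverse inequality holds by symmetry.

(b) By (3),
$$
(1+q)M_2=\int p_2(U)\ge\int(c_2-b)_+=\frac{2c_2}{d+2}\,|\{b<c_2\}| .
$$
Since $M_2\le|\{b<c_2\}|\max U_2$, the first claim follows. The others follow from $\max U_2\le c_2-b_0$ and, when $\ell_2(0)\le 0$, from $\max U_2\le\kappa c_2/(1-\rho)$.

(c) Let $L=(\beta-\rho)/(1-\rho)>0$. If there is no hole, then
$$
\beta U_1=L(b_1-b)_+,\qquad \beta U_1+U_2=(c_2-b)_+ . \tag{6}
$$
The masses give $(c_2/b_1)^{1+d/2}=L(1+1/q)$. Hence $U_2(0)\ge0$ is equivalent to $L^{d/2}\le1+1/q$.

Conversely, suppose $L^{d/2}\le1+1/q$. Define a pair by (6), choosing $b_1,c_2$ to match the masses. Part (a) says that $L(1+1/q)\ge1$, so $b_1\le c_2$. The pair is therefore nonnegative and satisfies (3) with $c_1=(1-\alpha)b_1+\alpha c_2$. So it equals $U$.

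Thus there is a hole exactly when $\beta>\rho+(1-\rho)(1+1/q)^{2/d}$. For the two labelings this reads $\nu<\nu_-$ and $\nu>\nu_+$, respectively. Each of these inequalities forces the corresponding labeling, because $\alpha<1$. ∎

## 3. Truncated pressures

Let $u\in\mathcal K$ with $D<\infty$, and put $\underline u=\min\{u_1,u_2\}$. We have
$$
(1-\rho)\nabla(u_1-\ell_1)=V_1-\alpha V_2,\qquad (1-\rho)\nabla(u_2-\ell_2)=V_2-\beta V_1 . \tag{7}
$$
Consequently
$$
(1-\rho)^2\omega_iu_i|\nabla(u_i-\ell_i)|^2\le2\mathfrak d\quad\text{on }\{u_i=\underline u\}. \tag{8}
$$

For $\Lambda>1$ let $\Gamma_i^\Lambda=\min\{p_i(u),\Lambda u_i\}$, so that $u_i\le\Gamma_i^\Lambda\le\Lambda u_i$. Where $\Lambda u_i<p_i(u)$, the component $u_i$ is at most a constant times the other one. Hence (7) gives
$$
\omega_i\Gamma_i^\Lambda\,|\nabla\Gamma_i^\Lambda+\sigma x|^2\le C_\Lambda\mathfrak d . \tag{9}
$$
Here $\sigma=1$ on $\{p_i(u)\le\Lambda u_i\}$. Elsewhere $\sigma=\Lambda\frac{1-\alpha}{1-\rho}$ for $i=1$, and $\sigma=\Lambda\frac{1-\beta}{1-\rho}$ for $i=2$.

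The choices $\Lambda=1+\alpha$ and $\Lambda=1+\beta$ give
$$
\Gamma_1=u_1+\alpha\underline u,\qquad \Gamma_2=u_2+\beta\underline u .
$$
The map $u\mapsto(\Gamma_1,\Gamma_2)$ is bi-Lipschitz, since $\underline u=\min\{\Gamma_1/(1+\alpha),\Gamma_2/(1+\beta)\}$. For $\Gamma_1$ we have $\sigma\ge1-\alpha$, and by (8) the constant in (9) is at most $16(1-\rho)^{-2}$.

We also use the identity $\sum\omega_iu_iV_i=\nabla\Pi(u)+(\omega\cdot u)x$. Let $0\le\phi\le1$ be Lipschitz with $\operatorname{div}(\phi x)$ bounded, and put $N_\phi=\int\phi|x|^2\,\omega\cdot u$. Testing the identity with $\phi x$ gives
$$
\Big|N_\phi-\int\Pi(u)\operatorname{div}(\phi x)\Big|\le (DN_\phi)^{1/2}. \tag{10}
$$

Finally, recall the Faber–Krahn inequality $\int z^2\le C|\{z\ne0\}|^{2/d}\int|\nabla z|^2$. We combine it with a De Giorgi truncation.

**Lemma 2.** *Let $a=1/(2d+3)$. If $H\le1$, then $\int|w|^3\le CH^a(H+D)$.*

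*Proof.* Let $y_i=\Gamma_i(u)^{3/2}-\Gamma_i(U)^{3/2}$. Since $U$ is bounded,
$$
c_*|w|^{3/2}\le|y|\le C(|w|+|w|^{3/2})
$$
for some $c_*>0$. By (9) and (4),
$$|\nabla y|^2\le C(\mathfrak d+|u||x|^2+1)\le C(\mathfrak d+h+1).$$

For $0<\delta\le1$, set $z=(|y|-\frac12c_*\delta^{3/2})_+$. On $\{z>0\}$ we have $|w|\ge c\delta^{3/2}$. Hence $|\{z>0\}|\le C\delta^{-3}H$ and $\int|\nabla z|^2\le C\delta^{-3}(H+D)$. On $\{|w|>\delta\}$ we have $|w|^3\le Cz^2$. Therefore
$$
\int|w|^3\le C\delta H+C\delta^{-3-6/d}H^{2/d}(H+D).
$$
Take $\delta=H^a$. ∎

**Lemma 3.** *Let $d\ge2$. Then $E(u)+\int|u|^3\le C(1+D)$. For each $H_*>0$ there is $c>0$ such that $D\ge cH$ whenever $H\ge H_*$.*

*Proof.* Let $N=\int|x|^2\omega\cdot u$. Faber–Krahn for $(\Gamma_i^{3/2}-1)_+$, together with (9), gives $\int|u|^3\le C(1+D+N)$. Interpolation with the masses gives $\int\Pi(u)\le C(1+D+N)^{1/2}$. By (10), $N\le2d\int\Pi(u)+D$. The first claim follows.

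For the second claim it now suffices to show that $D(u^n)\to0$ implies $H(u^n)\to0$ along a subsequence. The functions $\Gamma_i^\Lambda(u^n)^{3/2}$ are bounded in $H^1$ for each $\Lambda$. So a subsequence of $u^n$ converges almost everywhere. By the bounds on the $L^3$ norms and second moments, it converges in $L^1\cap L^2$ to some $u\in\mathcal K$.

Passing to the limit in (9), we find that $\Gamma=\Gamma_i^\Lambda(u)$ satisfies
$$
\nabla\Gamma^{3/2}=-\tfrac32\bar\sigma\,\Gamma^{1/2}x .
$$
Here $\bar\sigma$ is a weak-$*$ limit of the coefficients $\sigma$. It is bounded and equals $1$ a.e. on $\{p_i(u)<\Lambda u_i\}$. Considering $(\Gamma^{3/2}+\delta)^{2/3}$ as $\delta\downarrow0$, we see that $\Gamma$ is radial, since $d\geq2$, and is a Lipschitz function of $b$. Hence so is $u$. Letting $\Lambda\to\infty$ shows that $\Phi_i=p_i(u)+b$ is locally constant on $\{u_i>0\}$.

Let a prime denote $d/db$. Where both components are positive, $u'=(\alpha-1,\kappa)/(1-\rho)$. Where only $u_i$ is positive, $u_i'=-1$ a.e. Thus $u_1$ is nonincreasing and $\{u_1>0\}=\{b<s_1\}$ for some $0<s_1<\infty$. For $b>s_1$ we have $\Phi_1'\ge1-\alpha$. So $\Phi_1$ equals its minimum on $\{u_1>0\}$.

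Put $s_*=s_1$ if $\kappa>0$, and $s_*=0$ otherwise. For $b<s_*$ we have $u_2'\ge0$ and $\Phi_2'\le0$. For $b>s_*$ we have $u_2'\le0$ and $\Phi_2'\ge0$. Hence $\{u_2>0\}$ is a $b$-interval containing $s_*$, on which $\Phi_2$ equals its minimum.

So $u$ satisfies (3), and $u=U$. Finally, (10) with $\phi=1$, applied to $u^n$ and to $U$, shows that $N(u^n)\to N(U)$. Hence $H(u^n)\to0$. ∎

## 4. Proof of Theorem C

Here $\alpha,\beta<1$. For a scalar function $z\ge0$, let $E_0(z)=\int(\frac12z^2+bz)$. Its minimum at mass $m$ is $\mathcal E(m)=C_dm^{(d+4)/(d+2)}$, attained at a profile $(c-b)_+$. We use the inequality of Carrillo–Toscani, Del Pino–Dolbeault and Otto [4, 5, 11]: for nonnegative $z\in H^1\cap L^1((1+|x|^2)dx)$,
$$
E_0(z)\le\mathcal E\Big(\int z\Big)+\frac12\int z|\nabla z+x|^2. \tag{11}
$$

Define
$$
z_0=(1-\rho)\min\Big\{\frac{u_1}{1-\alpha},\frac{u_2}{1-\beta}\Big\},\qquad z_3=u_1+u_2-\mu z_0,
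$$
$$
z_1=u_1+\frac{\alpha(1-\beta)}{1-\rho}z_0,\qquad z_2=u_2+\frac{\beta(1-\alpha)}{1-\rho}z_0 .
$$
On the set $Z=\{(1-\beta)u_1\le(1-\alpha)u_2\}$ we have $z_0=z_1=\frac{1-\rho}{1-\alpha}u_1$ and $z_2=z_3=p_2(u)$. The symmetric formulas hold off $Z$.

Let $(a_1,a_2,a_3)=(\beta(1-\alpha),\alpha(1-\beta),\rho)$. On $Z$ use the identities
$$2\Pi=\alpha p_2^2+\beta(1-\rho)u_1^2,\qquad \omega\cdot u=\alpha p_2+\beta(1-\alpha)u_1,$$
and off $Z$ their symmetric versions. They give
$$
E(u)=\sum_{j=1}^3a_jE_0(z_j)-\rho\mu E_0(z_0). \tag{12}
$$

The masses $m_j=\int z_j$ are affine functions of $m=\int z_0$, and
$$0\le m\le m_*:=(1-\rho)\min\Big\{\frac{M_1}{1-\alpha},\frac{M_2}{1-\beta}\Big\}.$$
Put $\mathcal F(m)=\sum_{j=1}^3a_j\mathcal E(m_j)-\rho\mu\mathcal E(m)$. On $[0,m_*]$ we have $m_1,m_2\ge m$ and $m_1+m_2=m+m_3$. Since $\mathcal E'$ is concave,
$$
\mathcal F'(m)=\rho\mu\big[\mathcal E'(m_1)+\mathcal E'(m_2)-\mathcal E'(m_3)-\mathcal E'(m)\big]\ge0 .
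$$
For $u=U$, (6) gives $z_0=z_1=(b_1-b)_+$, $z_2=z_3=(c_2-b)_+$ and $m=m_*$. Thus $\mathcal F(m)\le\mathcal F(m_*)=E(U)$. By (11) and (12),
$$
2H\le\int\sum_{j=1}^3a_jz_j|\nabla z_j+x|^2 .
$$
On $Z$, by (7), the integrand equals
$$
\frac{(1-\rho)\beta u_1}{(1-\alpha)^2}|V_1-\alpha V_2|^2+\alpha p_2|V_2|^2 .
$$
By Cauchy–Schwarz and the definition of $Z$, it is at most
$$
(1-\rho)\Big[\frac1{(1-\alpha)^2}+\frac{\rho}{(1-\alpha)(1-\beta)}+\frac1{1-\beta}\Big]\mathfrak d\le\frac{2}{\gamma_0}\mathfrak d .
$$
The last step uses $\min\{1-\alpha,1-\beta\}\le1-\rho$. The same bound holds off $Z$, so $D\ge\gamma_0H$. The decay estimate follows from (2).

For the upper bound, choose masses such that $\mathbf c=(1,1)$. Then $U=k(1-b)_+$ with $k=(1-\alpha,1-\beta)/(1-\rho)$. The linear map $y\mapsto(k_ip_i(y))_i$ has eigenvalues $1$ and $\mu$. Let $y$ be an eigenvector for $\mu$, and consider the Lipschitz pairs
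$$u^s(x)=U^{\mathbf c+sx_1p(y)}(x).$$
As $s\to0$, $(u^s-U)/s\to x_1y\mathbf 1_{\{b<1\}}$ boundedly and a.e., with uniformly bounded supports. So the masses of $u^s$ are $M_i^s=M_i+o(s)$.

Let $I=\int_{\{b<1\}}x_1^2=\int(1-b)_+$. Since $V_i=sp_i(y)e_1$ on $\{u_i^s>0\}$,
$$D(u^s)=2\mu\Pi(y)Is^2+o(s^2).$$
Comparison with the pair $(M_i^sU_i/M_i)_i$ shows that $E(u^s)$ exceeds the minimum for the masses $M^s$ by at least $\Pi(y)Is^2+o(s^2)$. This proves the last assertion. ∎

## 5. The inequality near equilibrium

From now on $d\ge2$. Define
$$
J(u)=\alpha\int_{\{b<b_0/2\}}\xi_2u_2 ,
$$
which vanishes when there is no hole.

**Proposition 4.** *Let $c_2>c_1$. There are a structural constant $K_0$ and a number $H_*>0$ such that*
$$
H\le K_0D+2J\qquad\text{whenever }H\le H_* .
$$

*Proof.* Consider any sequence in $\mathcal K$ with $0<\varepsilon^2:=H\to0$ and $D\le\varepsilon^2$. We suppress its index and pass to subsequences freely. We shall prove that
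$$
H\le KD+J+o(\varepsilon^2). \tag{13}
$$
The proposition then follows by contradiction, with $K_0=\max\{1,2K\}$.

We may assume that $D/\varepsilon^2\to\bar D$ and that $w/\varepsilon\rightharpoonup\bar w$ in $L^2$. By Lemma 2, for every $\delta>0$,
$$
\int|w|^3=o(\varepsilon^2),\qquad\int_{\{|w|>\delta\}}(1+|u|^3)=o(\varepsilon^2). \tag{14}
$$

*Step 1: compactness away from the free boundaries.* On $\{\xi_i\ge\eta\}$, with $\eta>0$, we have $u_i=w_i$ and $\int u_i=O(\varepsilon^2)$. Interpolating with (14),
$$
\int_{\{\xi_i\ge\eta\}}u_i^2=o(\varepsilon^2). \tag{15}
$$
Hence $\bar w_i=0$ a.e. outside $\Omega_i$. The mass outside a large ball is $O(\varepsilon^2)$, so $\int\bar w_i=0$.

Let $O\Subset\Omega_i$ be smooth and open, and let $\delta=\frac12\inf_OU_i$. Choose $\Lambda$ with $\Lambda U_i\ge p_i(U)+1$ on $O$, and set
$$z=\max\{\Gamma_i^\Lambda+b-c_i,\,-\delta\}.$$
Where $z>-\delta$ we have $\Gamma_i^\Lambda>\delta$. So (9) gives $|\nabla z|^2\le C(\mathfrak d+1)$ on $O$.

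For small $\delta'$, on $O\cap\{|w|\le\delta'\}$ we have $z=p_i(w)$, $\nabla z=V_i$ and $u_i\ge\delta$. By (14), $z/\varepsilon$ is bounded in $H^1(O)$ and $\|z-p_i(w)\|_{L^2(O)}=o(\varepsilon)$. Therefore
$$
p_i(w)/\varepsilon\to p_i(\bar w)\quad\text{in }L^2_{\rm loc}(\Omega_i). \tag{16}
$$
Moreover, $\mathbf 1_{\{|w|\le\delta'\}}\sqrt{u_i}\,V_i/\varepsilon$ converges weakly in $L^2(O)$ to $\sqrt{U_i}\nabla p_i(\bar w)$. Exhausting $\Omega_i$, we get
$$
\sum_i\omega_i\int_{\Omega_i}U_i|\nabla p_i(\bar w)|^2\le\bar D. \tag{17}
$$

Outside $\Sigma=\partial\Omega_1\cup\partial\Omega_2$, either (15) or (16) applies for each $i$. In every case the two controlled quantities determine $w$ linearly. Hence $w/\varepsilon\to\bar w$ strongly in $L^2$ outside any neighbourhood of $\Sigma$.

*Step 2: no concentration on the spheres in $\Sigma$.* These spheres are distinct, because $c_2>c_1$. In a thin shell $O$ around each one, choose $i,z,\ell$ as follows.

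| Sphere | $i$ | $z$ | $\ell$ |
|---|---|---|---|
| $b=b_0>0$ | $2$ | $\underline u$ | $\ell_2$ |
| $b=b_1$ | $1$ | $\underline u$ | $\ell_1$ |
| $b=c_2$ | $2$ | $\Gamma_2$ | $c_2-b$ |

Then $U_i=\ell_+$ and $\nabla\ell\neq0$ on $\overline O$. The function $y=z-\ell_+$ satisfies
$$
|y|\le C|w|,\qquad \|y-w_i\|_{L^2(O)}=o(\varepsilon),\qquad\int_Oz|\nabla(z-\ell)|^2=O(\varepsilon^2). \tag{18}
$$
In the first two rows, $z=u_i$ unless $|w|$ exceeds a fixed $\delta$, so (18) follows from (8) and (14). In the third row, $0\le z-u_2\le\beta u_1$, and $z|\nabla z+x|^2\le C(\mathfrak d+u_1)$ by (9). Since $\xi_1\ge c$ on $O$, (18) follows from (4) and (15).

Let $\Theta=\frac12\ell_+y^2+\frac13y^3$. Then
$$
\nabla\Theta=\big(\tfrac12\mathbf 1_{\{\ell>0\}}+\mathbf 1_{\{\ell<0\}}\big)y^2\nabla\ell+zy\,\nabla(z-\ell).
$$
Test this identity with $\varphi(\ell/\eta)\nabla\ell/|\nabla\ell|^2$, where $\varphi$ is a cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. On the support, $|\Theta|+zy^2\le C(\eta y^2+|y|^3)$. Integration by parts, (14) and (18) give, for each small $\eta$,
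$$
\int_{\{|\ell|\le\eta\}}y^2\le C\int_{\{\eta\le|\ell|\le2\eta\}}y^2+C\sqrt\eta\,\varepsilon^2+o(\varepsilon^2),
$$
with $C$ independent of $\eta$.

Divide by $\varepsilon^2$ and pass to the limit using Step 1. The right side becomes $C\int_{\{\eta\le|\ell|\le2\eta\}}\bar w_i^2+C\sqrt\eta$, which tends to $0$ with $\eta$. So $w_i/\varepsilon$ converges strongly near the sphere. The other species is covered there by (15) or (16). Hence $w/\varepsilon$ converges strongly near the sphere.

In particular,
$$
\int_{\mathbb R^d\setminus\Omega_i}u_i^2=o(\varepsilon^2),\qquad i=1,2. \tag{19}
$$

*Step 3: the origin in the critical case.* If $\ell_2(0)=0$, then $\Sigma$ also contains the origin. Near it, $U_2=\ell_2=\lambda b$ with $\lambda=\kappa/(1-\rho)\ge1/K$. Put $z=\underline u$, $y=z-\ell_2$, $y_-=\max\{-y,0\}$ and
$$\Theta=\tfrac12\ell_2y^2-\tfrac13y_-^3 .$$
Then
$$
0\le\Theta\le\tfrac12\ell_2y^2,\qquad \nabla\Theta=\tfrac\lambda2y^2x+\min\{z,\ell_2\}\,y\nabla y .
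$$
Let $\varphi$ be a cutoff equal to $1$ on $B_\eta$ and supported in $B_{2\eta}$. Test with $\varphi x/(|x|^2+s)$ and let $s\downarrow0$. The field $x/(|x|^2+s)$ has nonnegative divergence because $d\ge2$. Also $\min\{z,\ell_2\}\le|x|\sqrt{\lambda z/2}$. We obtain
$$
\frac\lambda2\int\varphi y^2\le\sqrt{\frac\lambda2}\int\varphi|y|\sqrt z\,|\nabla y|+C\int_{B_{2\eta}\setminus B_\eta}y^2 .
$$
By Young's inequality, (8) and (14),
$$
\alpha\int_{B_\eta}w_2^2\le KD+C\int_{B_{2\eta}\setminus B_\eta}w_2^2+o(\varepsilon^2).
$$
Now $2\Pi(w)=\beta p_1(w)^2+\alpha(1-\rho)w_2^2$, and (16) applies to $p_1(w)$ near the origin. Let $\eta\to0$ as in Step 2. In all cases, critical or not, we conclude that
$$
\limsup\varepsilon^{-2}\int\Pi(w)\le\int\Pi(\bar w)+K\bar D. \tag{20}
$$

*Step 4: the limit.* Up to a null set, $\Omega_i$ is a shell $O_i=\{r_i<|x|<R_i\}$. By Lemma 1, $0\le r_i/R_i\le1-1/K$.

We have $U_1\ge(1-\alpha)(b_1-b)$. The function $U_2=c_2-b-\beta(\ell_1)_+$ is concave in $b$ on $[b_0,c_2]$, so Lemma 1(b) gives $U_2\ge K^{-1}\min\{b-b_0,c_2-b\}$. Thus $U_i\ge K^{-1}\operatorname{dist}(x,\partial O_i)^2$ on $O_i$.

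On such shells,
$$
\inf_{k\in\mathbb R}\int_{O_i}|\psi-k|^2\le K\int_{O_i}\operatorname{dist}(x,\partial O_i)^2|\nabla\psi|^2 . \tag{21}
$$
To see this, scale to $R_i=1$ and use the ordinary Poincaré inequality on the middle third of the shell, which is connected. On the remaining parts, use a cutoff and Hardy's inequality along rays:
$$\int_0^L\varphi^2m\,dt\le4\int_0^Lt^2\varphi'^2m\,dt\qquad\text{if }\varphi(L)=0\text{ and }m\ge0\text{ is nondecreasing}.$$
At the inner boundary take $m=(r_i+t)^{d-1}$. At the outer boundary the polar weight is comparable to $1$.

Since $\bar w_i$ has mean zero and vanishes outside $\Omega_i$, for any constants $k_i$ we have
$$
2\int\Pi(\bar w)=\sum_i\omega_i\int_{\Omega_i}\bar w_i\,(p_i(\bar w)-k_i).
$$
Cauchy–Schwarz, (21) and (17) give $\int\Pi(\bar w)\le K\bar D$. With (20),
$$
\int\Pi(w)\le KD+o(\varepsilon^2). \tag{22}
$$

*Step 5: the terms $\xi_iu_i$.* We use the formulas (5).

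First take $\phi=(1-b_1/b)_+$, so that $\phi|x|^2\ge2\xi_1$, and let $I=\beta\int\Gamma_1\phi|x|^2$. By (9) and (19),
$$
(1-\alpha)I\le\beta\int\Gamma_1\phi\,x\cdot(\nabla\Gamma_1+\sigma x)+\frac\beta2\int\Gamma_1^2\operatorname{div}(\phi x)\le(KDI)^{1/2}+o(\varepsilon^2).
$$
Hence $\beta\int\xi_1u_1\le KD+o(\varepsilon^2)$.

Next, (10) with $\phi=(1-c_2/b)_+$, together with (19), gives
$$\alpha\int(b-c_2)_+u_2\le D+o(\varepsilon^2).$$

Finally, suppose there is a hole. Take $\phi=(1-b/b_0)_+$ and $I=\alpha\int\underline u\,\phi|x|^2$. In the hole, $\underline u=u_2$ unless $|w|$ exceeds a fixed $\delta$. Since $(1-\rho)\nabla\ell_2=\kappa x$, estimates (19), (8) and (14) give
$$
\kappa I=-\alpha(1-\rho)\int\underline u\,\phi\,x\cdot\nabla(\underline u-\ell_2)+o(\varepsilon^2)\le(2DI)^{1/2}+o(\varepsilon^2).
$$
For $b_0/2\le b\le b_0$ we have $\xi_2\le\kappa\phi|x|^2$. Therefore
$$\alpha\int_{\{b_0/2\le b\le b_0\}}\xi_2u_2\le \frac{2D}{\kappa}+o(\varepsilon^2),$$
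and $\kappa\ge1/K$. Adding these three bounds to (22) proves (13). ∎

**Proof of Theorem B.** Let $\nu\in[\nu_-,\nu_+]$. Then $J=0$ by Lemma 1(c). If $c_2>c_1$, combine Proposition 4 and Lemma 3. If $c_1=c_2$, apply Theorem C.

Otherwise there is a hole. Fix $0\le\varphi\in C_c^\infty(B_1)$ of mass one, and let $z=s^2\varphi(x/s)$ and $m=s^{d+2}$. For small $s$, the pair
$$
u_1=(1+\alpha m/M_1)U_1-\alpha z,\qquad u_2=(1-m/M_2)U_2+z
$$
belongs to $\mathcal K$. We have $V_i=O(m)$ on $\Omega_i$, and $V_2=O(s)$ on $\operatorname{supp}z$. Hence $D\le C(m^2+ms^2)$, whereas $H\ge\alpha\int\xi_2z\ge cm$. So $D/H\to0$. ∎

## 6. Emptying the hole

**Proposition 5.** *Suppose there is a hole, and let $\theta=1/(2d+4)$. There is a functional $Y$ on $\mathcal K$ with $cJ^{1+\theta}\le Y\le CH$ such that, along every weak solution,*
$$
\frac{dY}{dt}\le-\frac\kappa5Y+C\int|w|^3\qquad\text{in }\mathcal D'(0,\infty).
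$$

### 6.1 A chain rule

For a weak solution we need the formula
$$
\frac d{dt}\int F(x,u)=-\sum_i\int u_iV_i\cdot\nabla\big[\partial_{u_i}F(x,u)\big]\qquad\text{in }\mathcal D'(0,\infty). \tag{23}
$$

It holds for $F\in C_c^2(\mathbb R^d\times[0,\infty)^2)$ by the usual renormalization argument. Mollify (1) in space, and note that $|(u_iV_i)_\delta|^2\le(u_i)_\delta\,(u_i|V_i|^2)_\delta$. Since $u_\delta$ is bounded on the support of $F$, the mollified integrand is bounded by $C(\mathfrak d_\delta)^{1/2}(1+|\nabla u_\delta|)$. This bound converges in $L^1_{\rm loc}$ in space-time, so generalized dominated convergence applies.

Formula (23) also holds when $F$ is affine in $u$ with coefficients in $C_c^\infty$, by (1).

It holds for $F=\chi(x)\Pi(u)$ with $\chi\in C_c^\infty$ as well. Apply it to $\chi\,nT(\Pi(u)/n)$, where $T\in C_c^\infty(\mathbb R)$ is the identity on $[0,1]$. The identity preceding (10) gives $|\nabla\Pi(u)|\le C(\sqrt{|u|\mathfrak d}+|u|)$ on $\operatorname{supp}\chi$. So the term containing $T''$ is bounded by $C(\mathfrak d+|u|)\mathbf 1_{\{\Pi(u)\ge n\}}$, and its integral tends to zero. The other terms are dominated by $C(\mathfrak d+|u|+|u|^3)$, which is locally integrable in space-time by Lemma 3.

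### 6.2 Proof of Proposition 5

Let $\chi_0$ be smooth, radial and nonincreasing, equal to $1$ on $\{b\le b_0/2\}$ and supported in $\{b<3b_0/4\}$. Put $\hat\chi=\chi_0^{4/\theta}$ and $\chi=\chi_0^2\hat\chi$. Then $\chi+|\nabla\chi|\le C\sqrt{\chi\hat\chi}\le C\hat\chi$.

All pointwise computations below take place on $\operatorname{supp}\chi$, where $U=(c_1-b,0)$ and $U_1,\xi_2\ge c$. Write
$$
v=u_2,\quad \psi=p_1(w),\quad P=\nabla\psi,\quad G=\nabla v,\quad A=\beta P+(1-\rho)G .
$$
Then $|w|$ is comparable to $|\psi|+v$, and
$$
V_1=P,\qquad V_2=A-\kappa x,\qquad \Pi(w)=\tfrac\beta2\psi^2+\tfrac{\alpha(1-\rho)}2v^2 .
$$
For $S=S(x,\psi,v)$, put $S^\sharp=\alpha S_\psi+S_v$. Formula (23) reads
$$
\frac d{dt}\int\chi S=-\int u_1P\cdot\nabla(\chi S_\psi)-\int v(A-\kappa x)\cdot\nabla(\chi S^\sharp). \tag{24}
$$
Errors will be measured by
$$
\mathcal R=\int\big(|w|^3+\hat\chi v^{1+2\theta}\big).
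$$
Since $|w|v\le|w|^3+v^{3/2}$ and $v^{3/2}\le v^{1+2\theta}+v^3$, we have $\int\hat\chi|w|v\le C\mathcal R$.

*Step 1: an energy that is cubic in $\psi$.* For a small $\tau>0$, let
$$
r=\Big(\frac{\psi^2}{\tau^4}+\frac{v^2}{\tau^2}\Big)^{1/2},\qquad k=\min\{r,1\},\qquad j(r)=(1-r)_+^2,
$$
$$
S=\Pi(w)-\beta\tau^4\int_0^rsj(s)\,ds,\qquad Y_1=\int\chi S .
$$
The subtracted function is $C^2$ in $(\psi,v)$ and constant for $r\ge1$, so (24) applies. We have
$$
S_\psi=\beta(1-j)\psi,\qquad S_v=\big(\alpha(1-\rho)-\beta\tau^2j\big)v .
$$
Let $s_0=\alpha(1-\rho)-\beta\tau^2$, which is positive for small $\tau$. On $\{r<1\}$, differentiation gives
$$
\beta r\le S_{\psi\psi}\le4\beta r,\qquad|S_{\psi v}|\le2\beta v,\qquad0\le S_{vv}-s_0\le4\beta\tau^2r. \tag{25}
$$
On this set $v\le\tau r$, and $v<U_1/2\le u_1\le C$ if $\tau$ is small.

Consider the quadratic part $Q=u_1P\cdot\nabla S_\psi+vA\cdot\nabla S^\sharp$ of (24). On $\{r\ge1\}$ it equals $\beta u_1|P|^2+\alpha v|A|^2$. On $\{r<1\}$, (25) gives
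$$
Q\ge c\big(r|P|^2+v|G|^2\big)-Cv\big(|P|^2+|P||G|+v|G|^2\big),
$$
with $c,C$ independent of small $\tau$. Since $v\le\tau r\le\tau$, Young's inequality absorbs the negative terms for small $\tau$. Fix such a $\tau$. Then everywhere
$$
Q\ge c\,\mathfrak e,\qquad \mathfrak e:=ku_1|P|^2+v|A|^2 .
$$

Now $k$ is comparable to $\min\{|w|,1\}$. Also,
$$S=\beta\tau^4\int_0^rs(1-j(s))\,ds+\frac{s_0}2v^2$$
is comparable to $k|w|^2+v^2$. In particular $0\le Y_1\le C\mathcal R$.

The drift part of (24) is $\kappa\int\chi v\,x\cdot\nabla S^\sharp$. We claim that
$$
|v\nabla S^\sharp-s_0\,\underline u\nabla\underline u|\le C\big(\sqrt{kv\,\mathfrak e}+kv\big).
$$
On $\{r<1\}$ we have $\underline u=v$, and (25) bounds the left side by $Crv(|P|+|A|)$. On $\{r\ge1\}$ we have $\nabla S^\sharp=\alpha A$, $|\nabla\underline u|\le C(|P|+|A|+1)$ and $\underline u\le\min\{v,\sqrt{u_1v}\}$. The claim follows in both cases.

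Integrating the term $\underline u\nabla\underline u$ by parts, we bound the drift part by
$$\eta\int\chi\mathfrak e+C_\eta\int\hat\chi|w|v$$
for any $\eta>0$.

For the terms containing $\nabla\chi$, use $|S_\psi|\le Ck|w|$, $|S^\sharp|\le C|w|$ and $ku_1\le C|w|$. These give
$$
|\nabla\chi|\big(u_1|P||S_\psi|+v(|A|+C)|S^\sharp|\big)\le\eta\chi\mathfrak e+C_\eta\big(|w|^3+\hat\chi|w|v\big).
$$
Choosing $\eta$ small, we obtain
$$
Y_1'+c\int\chi\mathfrak e\le C\mathcal R. \tag{26}
$$

*Step 2: a corrected $L^{1+\theta}$ norm.* The drift $\kappa x$ dilutes $v$, but the velocity $-\beta P$ could compress it. The exponential factor below cancels this effect to leading order.

Choose a smooth cutoff $0\le\zeta(\psi,v)\le1$, equal to $1$ near $(0,0)$ and supported in $\{r<1\}$. Set
$$
W=\zeta^2\exp(-\beta\theta\psi/U_1),\qquad Y_2=\int\chi v^{1+\theta}W .
$$
Formula (24) applies to $v^{1+\theta}W$. Indeed, replace $v^{1+\theta}$ by $(v+\delta)^{1+\theta}$ and let $\delta\downarrow0$; the integrands are bounded by $C(1+|\nabla u|^2)$.

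All terms in this step are supported in $\{r<1\}$. There, with $N=|P|+|G|$,
$$
|w||P|^2+vN^2\le C\mathfrak e .
$$
The full spatial gradients satisfy
$$|\nabla W|\le C(N+|w|),\qquad |\nabla W_\psi|+|\nabla W^\sharp|\le C(N+1).$$
Moreover, $|\zeta_\psi|+|u_1/U_1-1|\le C|w|$, which gives the cancellation
$$
|u_1W_\psi+\beta\theta W|\le C|w|\sqrt W. \tag{27}
$$

Let $\mathfrak r=v^{1+\theta}\big(\chi N^2+\sqrt{\chi\hat\chi}\,(N+|w|)\big)\mathbf 1_{\{r<1\}}$. By Young's inequality,
$$\int\mathfrak r\le C\int\chi\mathfrak e+C\mathcal R.$$
The integrand on the right of (24) is the sum of the following three terms:
$$
\begin{aligned}
-u_1P\cdot\nabla(\chi v^{1+\theta}W_\psi)&=-(1+\theta)\chi v^\theta u_1W_\psi\,P\cdot G+O(\mathfrak r),\\
-(1+\theta)v(A-\kappa x)\cdot\nabla(\chi v^\theta W)&=-\theta(1+\theta)\chi v^\theta W(A-\kappa x)\cdot G\\
&\quad+(1+\theta)\kappa v^{1+\theta}W\,x\cdot\nabla\chi+O(\mathfrak r),\\
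-v(A-\kappa x)\cdot\nabla(\chi v^{1+\theta}W^\sharp)&=O(\mathfrak r).
\end{aligned}
$$
The term containing $x\cdot G$ equals $\theta\kappa\chi W\,x\cdot\nabla v^{1+\theta}$. Integrating it by parts gives
$$
\begin{aligned}
Y_2'\le{}&-d\theta\kappa Y_2+\kappa\int v^{1+\theta}W\,x\cdot\nabla\chi+C\int\mathfrak r\\
&-(1+\theta)\int\chi v^\theta\Big[\theta(1-\rho)W|G|^2+(u_1W_\psi+\beta\theta W)\,P\cdot G\Big].
\end{aligned}
$$
We have $x\cdot\nabla\chi\le0$ and $d\theta\ge1/4$. By (27) and Young's inequality, the last line is at most $C\int_{\{r<1\}}\chi|w|^2|P|^2$. Hence
$$
Y_2'\le-\frac\kappa4Y_2+C\int\chi\mathfrak e+C\mathcal R. \tag{28}
$$

*Step 3: combination.* Let $Y=Y_2+LY_1$ with $L$ large. From (26), (28) and $Y_1\le C\mathcal R$,
$$
Y'\le-\frac\kappa4Y+C\mathcal R .
$$
Since $S\le\Pi(w)$ and $v^{1+\theta}W\le C\xi_2v$, we have $Y\le CH$.

For small $|w|$ we have $W\ge1/2$, and otherwise $S\ge c|w|^2\ge cv^{1+\theta}$. Thus $\int\chi v^{1+\theta}\le CY$. Hölder's inequality gives $J^{1+\theta}\le CY$.

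Finally, distinguishing the cases $v^\theta\le\eta\chi_0^2$ and $v^\theta>\eta\chi_0^2$, we get
$$
\hat\chi v^{1+2\theta}\le\eta\chi v^{1+\theta}+C_\eta v^3 .
$$
So $\mathcal R\le C\eta Y+C_\eta\int|w|^3$, and a small $\eta$ completes the proof. ∎

## 7. Proof of Theorem A

By (4), it suffices to estimate $H(t)=H(u(t))$.

If $c_1=c_2$, Theorem C applies. By Lemma 1(a), $\alpha$ and $\beta$ are then determined by $\rho$ and $q$, so the rate is structural.

Let $c_2>c_1$. By Lemma 3 and (2), $H$ falls below any prescribed $H_*>0$ within a time controlled by $H_*$, the parameters and an upper bound for $H(0)$. If there is no hole, Proposition 4 then gives $H'\le-H/K_0$.

Suppose there is a hole. For small $H$, Propositions 4 and 5 give $H\le K_0D+CY^{1/(1+\theta)}$. Multiplying by $H^\theta$ and using Young's inequality,
$$
H^{1+\theta}\le2K_0H^\theta D+C_1Y. \tag{29}
$$
Inequality (2), applied on fine partitions, implies $(H^{1+\theta})'\le-H^\theta D$ in distributions.

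Choose $L_1$ with $\kappa L_1/10\ge C_1/(4K_0)$, and set $\mathcal L=H^{1+\theta}+L_1Y$. By Proposition 5, Lemma 2 and (29),
$$
\mathcal L'\le-\frac12H^\theta D-\frac{H^{1+\theta}}{4K_0}-\frac\kappa{10}L_1Y+CH^{a-\theta}\big(H^{1+\theta}+H^\theta D\big).
$$
Since $a=\frac1{2d+3}>\frac1{2d+4}=\theta$, the last term is absorbed once $H\le H_*$ with $H_*$ small. From that time on,
$$
\mathcal L'\le-\min\Big\{\frac1{8K_0},\frac\kappa{10}\Big\}\mathcal L .
$$
Also $H^{1+\theta}\le\mathcal L\le CH$. Hence $H(t)\le Ce^{-\gamma t}$ with
$$\gamma=\frac1{1+\theta}\min\Big\{\frac1{8K_0},\frac\kappa{10}\Big\}.$$
This holds for almost every $t$, and then for every $t$ by monotonicity of $H$. By Lemma 1(b), $\kappa\ge1/K$.

In every case the rate is bounded below in terms of $(d,\rho,q)$ alone. Taking the smaller of the bounds for $q=\rho M_f/M_g$ and $q=M_g/M_f$ gives a rate independent of $\nu$. ∎

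## References

[1] A. Ait Hammou Oulhaj, C. Cancès, C. Chainais-Hillairet, Ph. Laurençot, *Large time behavior of a two phase extension of the porous medium equation*, Interfaces Free Bound. 21 (2019), 199–229. Numbering follows arXiv:1803.10476.

[2] L. Alasio, H. Ranetbauer, M. Schmidtchen, M.-T. Wolfram, *Trend to equilibrium for systems with small cross-diffusion*, arXiv:1906.08060.

[3] L. Beck, D. Matthes, M. Zizza, *Exponential convergence to equilibrium for coupled systems of nonlinear degenerate drift diffusion equations*, SIAM J. Math. Anal. 55 (2023); arXiv:2112.05810.

[4] J. A. Carrillo, G. Toscani, *Asymptotic $L^1$-decay of solutions of the porous medium equation to self-similarity*, Indiana Univ. Math. J. 49 (2000), 113–142.

[5] M. Del Pino, J. Dolbeault, *Best constants for Gagliardo–Nirenberg inequalities and applications to nonlinear diffusions*, J. Math. Pures Appl. 81 (2002), 847–875.

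[6] J. Escher, Ph. Laurençot, B.-V. Matioc, *Existence and stability of weak solutions for a degenerate parabolic system modelling two-phase flows in porous media*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011), 583–598.

[7] N. Geltner, A. Jüngel, *Large-time asymptotics for general cross-diffusion systems and novel convex Sobolev inequalities*, arXiv:2609.27477.

[8] Ph. Laurençot, B.-V. Matioc, *Self-similarity in a thin film Muskat problem*, SIAM J. Math. Anal. 49 (2017), 2790–2842.

[9] Ph. Laurençot, B.-V. Matioc, *Bounded weak solutions to the thin film Muskat problem via an infinite family of Liapunov functionals*, Trans. Amer. Math. Soc. 375 (2022), 5963–5986.

[10] D. Matthes, C. Parsch, *Convergence to equilibrium for cross diffusion systems with nonlocal interaction*, arXiv:2406.10075.

[11] F. Otto, *The geometry of dissipative evolution equations: the porous medium equation*, Comm. Partial Differential Equations 26 (2001), 101–174.
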